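\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{lemI}{Lemma I}
\newtheorem*{lemII}{Lemma II}
\newtheorem*{lemIII}{Lemma III}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cR}{\mathcal R}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

\begin{document}
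\title[Factorial threefolds with $\A^2$-cylinders]
{Factorial threefolds with $\A^2$-cylinders and trivial
Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a factorial affine threefold with only constant units over an
algebraically closed field of any characteristic. Assume that $X$ has
positive Euler characteristic and contains an open subset $U\times\A^2$.
We prove that the Makar-Limanov invariant of $X$ is trivial if and only
if $X$ is a hypersurface $xu=q(y,z)$, with $x$ extending the projection
to $U$. This removes the smoothness and the restriction on the
characteristic from a theorem of Kaliman. In characteristic zero, $X$ is
$\A^3$ if and only if the fibers of $x$ have at most isolated
singularities.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. An element of a polynomial ring
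is called a \emph{variable} if it belongs to a coordinate system.
Throughout the paper $X$ is an affine threefold over $k$ such that
\begin{itemize}
\item[($*$)] $k[X]$ is a UFD, its units are constant, and $X$ contains an
open subset $U\times\A^2$, where $U$ is a curve.
\end{itemize}
The projection to $U$ then extends to a function $x:X\to\A^1$ with
reduced irreducible fibers $E_c$ (Lemma~\ref{ext}). We write $e$ for the
Euler characteristic. The Makar-Limanov invariant $\ML(X)$, introduced in
\cite{ML}, is the ring of functions fixed by all $\Ga$-actions on $X$.
It is \emph{trivial} if it equals $k$, as it does for $\A^3$.

For $k=\C$, Miyanishi \cite{Miy2}, building on Sathaye \cite{Sa}, showed
that $X\simeq\C^3$ if $e(X)=1$ and all $E_c$ are factorial. Kaliman
\cite{Ka} treated smooth $X$ with $H_3(X)=0$. If all $E_c$ have at most
isolated singularities, then $X\simeq\C^3$ and $x$ is a variable.
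Otherwise $X$ is an exotic $\C^3$ and $\ML(X)$ is nontrivial. With
\cite{KaZa2}, this shows that a polynomial on $\C^3$ with general fiber
$\C^2$ is a variable. That consequence was extended to all fields of
characteristic zero in \cite{DaKa}; a counterexample in dimension four is
given in \cite{OA}.

Kaliman computes $\ML(X)$ from explicit equations of $X$, and he obtains
these from smoothness and the theorems of Abhyankar--Moh--Suzuki and
Lin--Zaidenberg. Both theorems fail in positive characteristic, where
Asanuma \cite{As} found nontrivial families of planes. Gupta
\cite{Gu1,Gu2} and Ghosh, Gupta and Pal \cite{GGP} studied, in any
characteristic, the hypersurfaces $a(x)u=F(x,y,z)$ for which $a$ has no
simple root. The theorem below assumes nothing about the singularities of
$X$ or its equations.

\begin{main}
Let $X$ satisfy $(*)$, and let $e(X)>0$.

{\rm(1)} In any characteristic, $\ML(X)$ is trivial if and only if $X$ is
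isomorphic over $\A^1=\Spec k[x]$ to a hypersurface
\[ (x-c)\,u=q(y,z) \]
in $\A^4$. The curve $q=0$ is then a bijective image of $\A^1$. In all
other cases $\ML(X)=k[x]$.

{\rm(2)} In characteristic zero the following are equivalent:
{\rm(a)} $X\simeq\A^3$; {\rm(b)} $X\simeq\A^3$ and $x$ is a variable;
{\rm(c)} every $E_c$ has at most isolated singularities.
\end{main}

If $X$ is smooth over $\C$ and $H_3(X)=0$, then $e(X)=1+b_2(X)>0$,
because $b_1(X)=0$ by $(*)$ and the Kummer sequence. So the theorem
covers both sets of hypotheses above. It recovers all their conclusions
except the diffeomorphism type, which we do not discuss. The hypothesis
$e(X)>0$ cannot be weakened to $e(X)\ge0$ (Example~\ref{sharp}).

Over $\C$, the only threefolds with trivial invariant in the theorem are
$\C^3$ and the hypersurfaces $xu=y^a-z^b$ (Corollary~\ref{complex}). In
any characteristic, a polynomial on $\A^3$ whose generic fiber is a plane
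is, up to an additive constant, a semi-invariant of a $\Gm$-action, and
it is a variable exactly when this action is linearizable
(Corollary~\ref{poly}). In positive characteristic we do not prove that
it is always a variable. What remains is to show that $xu=q(y,z)$ is not
$\A^3$ when $q=0$ is a nonrectifiable line, and the Makar-Limanov
invariant cannot do this.

Call $E_c$ \emph{degenerate} if $x$ is not a trivial $\A^2$-bundle over
any neighborhood of $c$. The proof has three steps. Each concerns
individual fibers, and none uses a hypothesis on $e(X)$.

\begin{lemI}
Every fiber satisfies $e(E_c)\le1$. In characteristic zero, a degenerate
fiber with $e(E_c)=1$ has nonisolated singularities.
\end{lemI}

As in \cite{Ka}, we regard $X$ as an affine modification of $\A^3$ and
use germs of surfaces transversal to the contracted curves. A count of
these germs replaces the homological argument of \cite{Ka}, which needs
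smoothness.

\begin{lemII}
If $\ML(X)\ne k[x]$ and $e(E_c)=1$, then over a neighborhood of $c$ the
threefold $X$ is a hypersurface $(x-c)u=q(y,z)$.
\end{lemII}

Here we pass to the leading part of an action for the $(x-c)$-adic
filtration. We have no equations for the graded ring, but the same count
controls its divisors.

\begin{lemIII}
If $\ML(X)\neq k[x]$, then at most one fiber with $e(E_c)=1$ is
degenerate.
\end{lemIII}

For this step we choose a weighted degree on the generic fiber, depending
on the action. It gives a compactification whose boundary meets one of
two given fibers transversally along some curve. Intersection theory then
shows that this fiber is not degenerate.

\section{Degenerate Fibers and Affine Modifications}

\subsection{Notation and quoted results}
Put $A=k[X]$ and $K=k(U)$. We fix a prime $\ell$ invertible in $k$ and
define $e$ by $\ell$-adic cohomology with compact supports. It is
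additive and multiplicative, and over $\C$ it is the usual Euler
characteristic. We use the following theorems.

\begin{itemize}
\item[(T1)] \cite{Re,Miy1} The invariant ring of a nontrivial
$\Ga$-action on the plane over an algebraically closed field is generated
by a variable.
\item[(T2)] \cite{BCW} A finitely generated $k[x]$-algebra which is a
polynomial ring locally on $\A^1$ is a polynomial ring over $k[x]$.
\item[(T3)] \cite{AbMo,Su} In characteristic zero, if
$k[y,z]/(q)\simeq k[\A^1]$, then $q$ is a variable.
\item[(T4)] \cite{CoPi} A quasi-projective threefold over $k$ has a
projective resolution which is an isomorphism over its smooth locus.
\item[(T5)] Let a $\Q$-Cartier divisor be exceptional for a projective
birational morphism of normal excellent schemes. If it has degree zero on
all contracted curves in its support, then it is zero.
\end{itemize}
The last statement is the negativity lemma. Localization and hyperplane
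sections reduce it to the negative definiteness of exceptional curves on
a surface (cf.\ \cite[Lemma 3.39]{KoMo}).

\begin{lemma}[{cf.\ \cite{Ka}}]\label{ext}
There is $x\in A$ with $K=k(x)$ and $A\cap K=k[x]$. The ring
$A\otimes_{k[x]}K$ is a polynomial ring in two variables over $K$, and
each $x-c$ is prime in $A$.
\end{lemma}

\begin{proof}
Shrink $U$ so that it is affine and $U\times\A^2\ne X$. Then
$k[U\times\A^2]=A[1/g]$ for a nonconstant $g\in A$, and the unit $g$ lies
in $k[U]$. Since $\Pic U=0$, the curve $U$ is rational. The ring
$A\cap K\subset k[U]$ is an intersection of valuation rings of $K$, so it
is the ring of an open subset of $\PP^1$. It contains $g$ and has only
constant units, so this subset is $\A^1$. Finally, a factor of $x-c$ in
$A$ is a unit of $A\otimes K$, and hence lies in $k[x]$.
\end{proof}

Only finitely many fibers are degenerate, and therefore
\begin{equation}\label{euler}
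e(X)=1-\sum_c\bigl(1-e(E_c)\bigr).
\end{equation}
By \emph{coordinates} we mean a pair $y,z$ with $A\otimes K=K[y,z]$. When
we study one fiber we take it to be $E=E_0$. We put $O=k[x]_{(x)}$ and
$A_O=A\otimes_{k[x]}O$, and we write $v$ for the valuation of $E$. Thus
$E$ is nondegenerate if and only if $A_O$ is a polynomial ring over $O$.

\subsection{Charts}
If $y,z$ are given positive weights, then a homogeneous variable has the
form $ay+bz^n$ or $az+by^n$ with $a\ne0$, since its linear part is
nonzero. In particular it belongs to a homogeneous coordinate system.

\begin{lemma}\label{reduce}
Let $w$ be a $\Z$-valued divisorial valuation of $k(X)$ with $w(x)=1$.
There are coordinates with $w(y),w(z)\ge0$ such that the prime ideal
$\{g\in k[y,z]\mid w(g)>0\}$ contains no variable of $k[y,z]$. For given
positive weights, the same holds with homogeneous coordinates and
homogeneous variables.
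\end{lemma}

\begin{proof}
Among coordinates with $w(y),w(z)\ge0$, minimize the order of
$dx\wedge dy\wedge dz$ along $w$, which is a nonnegative integer. If
$k[y,z]=k[y',z']$ and $w(y')>0$, then $y'/x,z'$ give a smaller order.
\end{proof}

\begin{defin}
A \emph{chart} of $E$ is a subring $B=O[y,z]\subset A_O$, where
$y,z\in A$ are coordinates, such that $xA_O\cap B=(x,q)$ with
$q\in k[y,z]$ irreducible and not a variable. Its \emph{center} is the
curve $C=\{x=q=0\}$. We write $\sigma:\Spec A_O\to\Spec B$ for the
resulting affine modification \cite{KaZa1}.
\end{defin}

Every degenerate fiber has a chart. Indeed, apply Lemma~\ref{reduce} to
$v$. The ideal there is not maximal, and if it were zero we would have
$A_O=O[y,z]$. Multiplying $y,z$ by units of $O$ puts them in $A$.

We shall often use the following fact. If $x$ is a prime element of a
domain $D$ and $g\in D\setminus xD$, then $D[g/x]=D[u]/(xu-g)$, and the
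reduction of this ring modulo $x$ is $(D/(x,g))[u]$.

\begin{lemma}[{cf.\ \cite{Miy2,Ka}}]\label{cyl}
For a chart with center $C$ there are a smooth irreducible curve
$\tilde C$, finite over $C$, and a dense open $C^\circ\subset C$ with
preimage $\tilde C^\circ$, such that
$\sigma^{-1}(C^\circ)\simeq\tilde C^\circ\times\A^1$ over $C^\circ$.
\end{lemma}

\begin{proof}
Put $D_0=B_{(x,q)}$, $D=A_O\otimes_BD_0$ and
$D_{j+1}=D_j[(xD\cap D_j)/x]$. By induction $D\cap x^{-j}D_0\subset D_j$,
so $D_j=D$ for large $j$. We have $D_1/(x)=k(C)[u]$. Suppose that
$D_j/(x)=\kappa[u]$ with $\kappa$ finite over $k(C)$, and that
$D_j\ne D$. Then $xD\cap D_j=(x,g)$ with $g$ irreducible modulo $x$, and
so $D_{j+1}/(x)$ has the same form. Hence $D/(x)=\kappa[u]$, and we take
for $\tilde C$ the normalization of $C$ in $\kappa$.
\end{proof}

\begin{lemma}\label{simple}
Suppose that $v(g)\le\ord_q(g|_{x=0})$ for all $g\in B\setminus xB$. Then
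$A_O=B[q/x]$.
\end{lemma}

\begin{proof}
The two rings agree after inverting $x$. If they differ, then $xA_O$
contains an element $\sum_{i\le n}a_i(q/x)^i$ with $a_i\in k[y,z]$ and
$q\nmid a_n$. Its product with $x^n$ violates the hypothesis.
\end{proof}

\section{The Geometry of a Degenerate Fiber}

\subsection{The Euler characteristic}
Fix a chart. A \emph{completion} of $\sigma$ is a projective birational
morphism $Y\to\Spec B$ which is an isomorphism outside $C$, where $Y$ is
normal and contains $\Spec A_O$ as an open subscheme. One exists: write
$A_O=B[I/x^n]$ with $x^n,q^n\in I$, and normalize the blow-up of $I$.

Let $\bar E\subset Y$ be the closure of $E$, and let $V$ be the union of
the other exceptional divisors. It is disjoint from $\Spec A_O$. For a
closed point $o\in C$, call an irreducible curve in the fiber $Y_o$
\emph{free} if it is not contained in $V$. A free curve is a component of
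$Y_o$, since all surfaces in $Y_o$ lie in $V$. Let $r_o$ be the number of
points of $\tilde C$ over $o$. Let $R$ be the henselization of $B$ at
$o$, and denote base change to $R$ by a subscript.

Suppose that $\xi$ is a closed point on a free curve $\Gamma$ and on no
other component of $Y_o$. Let a local function $b$ vanish at $\xi$ but
not on $\Gamma$. Then $S=\Spec\mathcal O_{Y_R,\xi}/(b)$ is quasi-finite,
hence finite, over the henselian ring $R$. So $S$ is an effective Cartier
divisor on $Y_R$ which meets $Y_o$ only at $\xi$. We call it a
\emph{germ} through $\xi$. It misses every closed subset of $Y_R$ that
does not contain $\xi$.

\begin{lemma}\label{count}
The scheme $\bar E_R$ has at most $r_o$ irreducible components. The
number of free curves over $o$ is at most the number of those components
which contain a free curve.
\end{lemma}

\begin{proof}
By Lemma~\ref{cyl} the normalization of $\bar E$ is proper over
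$\tilde C$ with connected fibers. Its base change to $R$ is normal and
has $r_o$ connected components. This proves the first assertion.

Let $\Gamma_i$ be the free curves, and let $S_i$ be a germ through a
general point of $\Gamma_i$. Each component of $\bar E_R$ dominates a
branch of $C$, and its generic fiber over that branch is a complete curve
$\lambda_j$. The $S_i$ miss $V_R$ and all components containing no free
curve. If the second assertion fails, some nonzero integral combination
$S=\sum n_iS_i$ therefore has degree zero on every $\lambda_j$.

Since $R$ is a UFD, $S$ is linearly equivalent to an exceptional divisor
$M$. It has degree zero on the $\lambda_j$ and on all contracted curves
in $V_R$. By (T5), applied over the generic points of the branches, $M$
is supported over $o$. Its support then lies in $V_R$, and (T5) gives
$M=0$. Hence $n_i(S_i\cdot\Gamma_i)=S\cdot\Gamma_i=0$ for all $i$, a
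contradiction.
\end{proof}

\begin{prop}\label{tight}
We have $e(E)\le1$. If $e(E)=1$, then $\tilde C\simeq\A^1$. In that case,
for every completion and every $o$, each free curve meets $E$ and each
component of $\bar E_R$ contains a free curve.
\end{prop}

\begin{proof}
The fiber $\sigma^{-1}(o)$ is empty or an affine curve without isolated
points. If it has $l_o$ components, then $e(\sigma^{-1}(o))\le l_o$. The
closures of these components are free, so $l_o\le r_o$. By
Lemma~\ref{cyl},
\[ e(E)\le e(\tilde C)-\sum_{o\notin C^\circ}(r_o-l_o)
\le e(\tilde C)\le1. \]
Any given $o$ may be removed from $C^\circ$. So $e(E)=1$ forces
$\tilde C\simeq\A^1$ and $l_o=r_o$ for all $o$. Now apply
Lemma~\ref{count}.
\end{proof}

\subsection{The center in characteristic zero}
The use of germs and the extraction of roots in the next proof follow
\cite{Ka}.

\begin{prop}\label{smooth}
Let $\operatorname{char}k=0$ and $e(E)=1$. If $E$ has at most isolated
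singularities, then $C$ is smooth.
\end{prop}

\begin{proof}
Let $\{x=q_0=0\}$ be a branch of $C$ in $\Spec R$, with $q_0$ prime
modulo $x$. By Proposition~\ref{tight}, a component of $\bar E_R$ over
this branch contains a free curve, whose general point $\xi$ is a smooth
point of $E$. The ring $T=\mathcal O_{Y_R,\xi}$ is regular, and
$xT\cap R=(x,q_0)$. Take a germ $S=\{b=0\}$ such that $x,b$ are part of a
regular system of parameters of $T$. Let $h$ generate the kernel of the
finite map $R\to T/(b)$. Since $T[1/x]$ is a localization of $R[1/x]$,
we have $h=x^nb$ up to a unit of $T$.

Consider a noetherian ring $R'$ with $R\subset R'\subset T\cap R[1/x]$ in
which $x$ is prime. Write $h=x^{n'}h'$ with $h'\in R'\setminus xR'$. Then
$R'/(h')$ has no $x$-torsion, so it embeds in $T/(b)$, and this embedding
is finite. As $T/(x,b)$ is a discrete valuation ring,
\begin{equation}\label{irr}
\Spec R'/(x,h')\ \text{ is irreducible and finite over }R.
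\end{equation}
For $R'=R$ this says that, modulo $x$, the element $h$ is a unit times a
power of $q_0$.

Starting from $R_0=R$, we construct rings $R_{j+1}=R_j[q_j/x]\subset T$
such that $\Lambda_j=R_j/(x,q_j)$ is a domain, finite and free over
$\Lambda_0$. Suppose that $R_j$ is constructed for some $j\ge1$, so that
$R_j/(x)=\Lambda_{j-1}[u]$. Write $h=x^{n_j}h_j$ as above. By
\eqref{irr}, the reduction of $h_j$ has an invertible leading
coefficient. Up to this unit it is a power of a monic polynomial
irreducible over $\Frac\Lambda_{j-1}$. Since $\Q\subset\Lambda_{j-1}$,
the binomial series shows that this monic polynomial has coefficients in
$\Lambda_{j-1}$. Let $q_j\in R_j$ lift it. If $h_j\in xT$, then
$q_j\in xT$, so $R_{j+1}$ is defined, and $n_{j+1}>n_j$.

As $n_j\le n$, we reach $j\geq1$ with $h_jT=bT$. Then $T$ is birational
and quasi-finite over $R_j$. The ring $R_j$ is normal, because $x$ is
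prime and $R_j[1/x]$ is regular. By Zariski's Main Theorem, $T$ is a
localization of $R_j$. Thus the regular local ring $T/(x)$ is flat over
$\Lambda_0$, and the branch is smooth.

Suppose that a second branch gives $\xi',S',h'$. Then $\xi'\ne\xi$, since
$E$ is smooth at $\xi$, and hence $S\cap S'=\emptyset$. But
$\{h=h'=0\}\subset\Spec R$ has positive dimension and meets $\{x=0\}$
only at $o$. Its other points lie in $S\cap S'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma I]
The inequality is in Proposition~\ref{tight}. Under the hypotheses of
Proposition~\ref{smooth}, the center is a smooth affine curve dominated
by $\A^1$, so it is a line. By (T3) $q$ is a variable, contrary to the
definition of a chart.
\end{proof}

\section{The Makar-Limanov Invariant: One Fiber}

\subsection{Additive group actions and their leading parts}\label{gen}
We write a $\Ga$-action on a domain $D$ as a homomorphism
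$\phi:D\to D[t]$. The following facts are standard in all characteristics
\cite{Cr}. The invariant ring $N$ is factorially and algebraically closed
in $D$, and it contains the top coefficient of each $\phi(g)$. If
$s\in D\setminus N$ has least $\deg_t\phi(s)$ and $L=\Frac N$, then
$L\otimes_ND=L[s]$. Finally, suppose that $D$ is finitely generated and
that an action is given on a localization of $D$ at invariant elements.
Multiplying $t$ by a suitable invariant then gives an action on $D$.

The last fact, applied to the translations of $K[y,z]$, gives
$\ML(X)\subset k[x]$. Hence $\ML(X)$ is $k[x]$ or $k$, and it is $k$ if
and only if some action moves $x$.

We recall the homogenization method of \cite{ML,DHM}. Let $\phi$ be a
nontrivial action on a ring $D$ with $k[x,y,z]\subset D\subset K[y,z]$.
Real weights of $x,y,z$ define a degree $d$ and leading forms $\hat g$ on
$k(x,y,z)$. Let $G$ be the ring spanned by the leading forms of elements
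of $D$. Give $t$ the largest weight for which $d(\phi(g))=d(g)$ for
$g=x,y,z$. Let $\hat\phi(x),\hat\phi(y),\hat\phi(z)$ be the leading forms
of $\phi(x),\phi(y),\phi(z)$. They specialize to $x,y,z$ at $t=0$, so
they are algebraically independent. Therefore
$\hat\phi(\hat g)=\widehat{\phi(g)}$ for all $g$. It follows that
$\hat\phi$ is a nontrivial homogeneous action on $G$, and that it fixes
the leading forms of invariants of $\phi$. We call it the \emph{leading
action}.

Now let $D=A$, and let the weights be coprime integers. From here on
$N,L,s$ refer to $\hat\phi$, and $s$ is chosen homogeneous. The grading
gives a $\Gm$-action on $L[s]$. A prime element of $L[s]$ defines a
divisorial valuation $w$, whose ring is a localization of $G$. If the
prime divides a homogeneous element, then $w$ is $\Gm$-invariant, so its
value on a sum of homogeneous elements of distinct degrees is the least
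of their values. The \emph{index} of such a $w$ is the g.c.d.\ of the
degrees of the homogeneous rational functions of value zero.

\begin{lemma}\label{index}
If $w$ has index $n>1$, then $w=\ord_s$ and $\deg s$ is prime to $n$.
\end{lemma}

\begin{proof}
The field $k(x,y,z)$ is generated by $s$ and the homogeneous elements of
$N$, so their degrees generate $\Z$. The elements of $N\setminus\{0\}$
have value zero.
\end{proof}

This is a form of a known restriction on $\Ga$-actions on
$\Gm$-surfaces; see \cite{FlZa}.

\subsection{A curve at infinity}
We use two kinds of weights:
\begin{itemize}
\item[(a)] $(-1,0,0)$, in the coordinates of a chart $B$;
\item[(b)] $(0,\alpha,\beta)$, with $\alpha,\beta$ positive and coprime.
\end{itemize}
Put $M_n=\{g\in A_O\mid d(g)\le n\}$ and
$\cR=\bigoplus_{n\ge0}M_n\tau^n$. This ring is integrally closed, and
$M_0$ is $B$ in case (a) and $O$ in case (b). We do not assume that $\cR$
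is finitely generated.

Let $w$ be as above, with $w(x)>0$, and suppose that $w$ has value zero
on some homogeneous element of $G$ of positive degree. Sending $g\tau^n$
to the degree $n$ part of $g$ maps $\cR$ to the valuation ring
$\mathcal O_w$. Let $\fQ$ be the preimage of the maximal ideal. Since
$\fQ$ misses an element of positive degree, we have
$\cR_\fQ/(\tau)=\mathcal O_w$.

\begin{lemma}\label{model}
Any finite subset of $\cR$ lies in a normal finitely generated graded
$M_0$-subalgebra $\cR'\ni\tau$ such that
$\cR'[1/\tau]=A_O[\tau^{\pm1}]$ and $\cR'_{\fQ\cap\cR'}=\cR_\fQ$.
\end{lemma}

\begin{proof}
The maximal ideal of $\cR_\fQ$ is generated by a regular sequence of
length two, so its completion is regular of dimension two. Choose $\cR'$
normal and so large that the first equality holds, and that
$T=\cR'_{\fQ\cap\cR'}$ contains this sequence and has the same residue
field as $\cR_\fQ$. That field has transcendence degree two over $k$, so
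$\dim T=2$. The completion of $T$ is a domain, because $T$ is normal and
excellent. It maps onto the completion of $\cR_\fQ$, and hence the two
completions are equal. If $a,b\in T$ and $a/b\in\cR_\fQ$, then
$a\in b\hat T\cap T=bT$.
\end{proof}

The scheme $Y=\Proj\cR'$ contains $\Spec A_O=\{\tau\ne0\}$, and $\fQ$
defines a curve $Z\subset\{x=\tau=0\}$. Since $\tau$ is prime in
$\cR_\fQ$, exactly one component $H$ of $\{\tau=0\}$ contains $Z$. Its
valuation is $-d$.

\subsection{The proof of Lemma II}
In this subsection we fix a chart and use the weights (a). Then
$G[1/x]=k[x^{\pm1},y,z]$ and $q/x\in G$. A homogeneous element of $G$ of
degree $j>0$ has the form $f/x^j$ with $f\in qk[y,z]$.

\begin{lemma}\label{moves}
No leading action fixes both $x$ and a homogeneous element of $G$ of
positive degree. A fiber which has a chart is degenerate.
\end{lemma}

\begin{proof}
Such an action extends to $G[1/x]$ and fixes a multiple of $q$, hence $q$
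itself. Give $x$ a general value. By (T1), the irreducible polynomial $q$
is a variable, which is false.

Suppose that $A_O=O[y',z']$. Since $d(q/x)>0$, we may assume $d(y')>0$.
The leading action of a translation of $z'$ then contradicts the first
assertion.
\end{proof}

\begin{prop}\label{local}
If $e(E)=1$ and some action $\phi$ on $X$ moves $x$, then $A_O=B[q/x]$
for every chart $B$.
\end{prop}

\begin{proof}
\emph{Step 1: the leading action.}
The top coefficient of $\phi(x)$ is invariant, so it is not divisible by
$x$ in $A$. It therefore has degree at least $0$, while $d(x)=-1$. Thus
$t$ has negative weight. The top coefficient of $\hat\phi(q/x)$ is then
an element of $N$ of positive degree. By Lemma~\ref{moves}, $x\notin L$.

\emph{Step 2: the prime factors of $x$.}
Let $w$ be the valuation of a prime factor of $x$ in $L[s]$. Since
$w(q)\ge w(x)>0$, its center in $\Spec k[y,z]$ is $C$ or a point
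$o\in C$. Suppose it is a point. Apply Lemma~\ref{model} with
$q\tau/x\in\cR'$. Then $\cR'$ agrees with $B[\tau/x]$ after inverting $x$
or $q$, so $Y$ is a completion of $\sigma$. The divisor $H$ is the proper
transform of the plane $x=0$. Hence $Z$ is a free curve over $o$ which
misses $E$, contrary to Proposition~\ref{tight}.

Thus $w(x)=r$ and $w|_{k[y,z]}=n\ord_q$, with $r,n$ positive and coprime.
The index of $w$ is $n$. For $g\in B\setminus xB$, the leading form of
$g/x^{v(g)}$ lies in $G$, so
\[ r\,v(g)\le n\ord_q(g|_{x=0}). \]
If $n=1$ for some $w$, Lemma~\ref{simple} finishes the proof.

\emph{Step 3: the remaining case is impossible.}
Otherwise Lemma~\ref{index} gives $x\in L^*s^r$, so that
$k[x^{\pm1},y,z]\subset L[s^{\pm1}]$. Write a nonzero homogeneous element
of $N$ as $x^{-j}q^if$ with $f\in k[y,z]$ prime to $q$. Its factors are
units of $L[s^{\pm1}]$. As $w(f)=0$, we get $f\in L$, and $ni=rj$. Some
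such element has $i>0$. Hence $q\in L^*s^n$ and $q^r/x^n\in L$. It
follows that
\[ L=L_0(q^r/x^n),\qquad\text{where } L_0=\Frac(L\cap k[y,z]). \]
All degrees occurring in $L$ are multiples of $n$, and $\deg s$ is prime
to $n$. So the degree zero part of $L[s]$ is $L_0[q]$. It contains
$k[y,z]$ and is a localization of this ring.

The translation of $q$ now yields an action on $k[y,z]$ with field of
invariants $L_0$. By (T1) we may write $k[y,z]=k[y',z']$ with
$L_0=k(y')$. Then $q=a(y')z'+b(y')$. Since $q$ is irreducible and not a
variable, $a$ is nonconstant and prime to $b$. So $a(y')$ is a
nonconstant unit on $C$, contrary to $\tilde C\simeq\A^1$.
\end{proof}

This proves Lemma II for degenerate fibers. For the others take $q=y$.

\section{The Makar-Limanov Invariant: Two Fibers}

\subsection{The choice of weights}
The first part of the next proof adapts the Newton polygon argument of
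\cite{Re}.

\begin{lemma}\label{weights}
Let $\phi$ be an action on $X$ which moves $x$. There are coordinates and
weights of kind {\rm(b)} such that $\hat\phi$ moves $x$ and one of the
following holds:
\begin{itemize}
\item[(i)] $\min(\alpha,\beta)=1$;
\item[(ii)] $L[s]$ is stable under the torus which scales $y$ and $z$
independently.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a nonconstant invariant $g$ of $\phi$; it is not in $K$. Choose
coordinates $y,z\in A$ minimizing $\deg_yg+\deg_zg$. For $\theta>0$ let
$\phi_\theta$ be the leading action for the weights $(0,1,\theta)$. To
each term $a(x)y^iz^jt^n$, $n\ge1$, of $\phi(x)$, $\phi(y)/y$ or
$\phi(z)/z$ attach the function $(i+j\theta)/n$. The terms retained by
$\phi_\theta$ are those whose function is maximal at $\theta$. So
$\phi_\theta$ is locally constant outside a finite set of rational
numbers. Note that the terms of $\phi(x)$ have $i,j\ge0$.

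Let $\Sigma_y$ be the set of $\theta$ for which $\phi_\theta$ fixes $x$
and $y$. It is open. For $\theta\in\Sigma_y$ we have
$\phi_\theta(z)-z\in K[y,t]$, so all maximal terms have $j=-1$. Hence
$\Sigma_y$ contains no large $\theta$. The analogous set $\Sigma_z$ is
open, is disjoint from $\Sigma_y$, and contains no small $\theta$. So
some rational $\theta$ lies in neither set.

Suppose that this $\phi_\theta$ fixes $x$. Then it acts on $K[y,z]$. By
(T1) its invariants over $\bar K$ are generated by a variable. As the
invariant ring is graded and defined over $K$, this variable can be taken
homogeneous and defined over $K$. It is not proportional to $y$ or $z$,
so by symmetry we may write it as $z'=z+ay^n$ with $a\ne0$. Then $\hat g$
is proportional to a power of $z'$, and the coordinates $y,z'$ contradict
minimality. Thus $\phi_\theta$ moves $x$. Write $\theta=\beta/\alpha$ in
lowest terms. If (i) holds we are done.

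Let $\alpha,\beta\ge2$. The ring $L[s]\otimes_{k[x]}K$ is a localization
of $K[y,z]$. The valuations $\ord_y$ and $\ord_z$ have indices $\beta$
and $\alpha$, so by Lemma~\ref{index} they cannot both come from primes
of $L[s]$. Hence one of $y,z$, say $y$, divides a nonzero $\nu\in N$ in
$K[y,z]$. Take $\theta'$ slightly larger than $\theta$. Then
$\phi_{\theta'}$ is the leading action of $\phi_\theta$, so it fixes the
leading monomial of $\nu$. If it fixed $x$, it would also fix $y$, and
all maximal terms would have $j=-1$. This is impossible, since a term
with $j\ge0$ is maximal at $\theta$.

So $\phi_{\theta'}$ moves $x$, and it is the same for all $\theta'$ in an
interval. Its ring $L[s]$ consists of the rational functions $f$ for
which $\phi_{\theta'}(f)$ is polynomial in $t$. This ring is stable under
the one-parameter groups given by all rational $\theta'$ in the interval.
Any such $\theta'$ therefore satisfies (ii).
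\end{proof}

The next lemma is a case of the Mason--Stothers argument.

\begin{lemma}\label{mason}
If $x\notin L$, then $x(x-1)$ has a simple prime factor in $L[s]$.
\end{lemma}

\begin{proof}
We have $dx\ne0$ in $L(s)=k(x,y,z)$. So $\delta x\ne0$ for some $\delta$
which is either $\partial/\partial s$ or a $k$-derivation of $L$ extended
by $\delta s=0$. In both cases $\deg_s\delta x\le\deg_sx$. Suppose that
all prime factors are multiple. Then $\delta x$ is divisible by a factor
of $x$ and by a factor of $x-1$, each of degree at least
$\frac12\deg_sx$. This forces all multiplicities to be $2$, so $x=aP^2$
and $x-1=bQ^2$ with $a,b\in L$. In characteristic $2$ it follows that
$P^2Q^2$ divides $\delta x$, which is impossible. In other
characteristics, factoring $aP^2-bQ^2=1$ over $\bar L$ shows that
$P\in L$, again a contradiction.
\end{proof}

\subsection{A criterion for nondegeneracy}

\begin{prop}\label{crit}
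Consider weights of kind {\rm(b)}. Suppose that $O[y,z]_{(x)}$ is a
localization of $G$ and that $H^3_c(E,\Q_\ell)=0$. Then $E$ is not
degenerate.
\end{prop}

\begin{proof}
Let $w$ be the valuation of $O[y,z]_{(x)}$, and put $m=\alpha\beta$. The
leading forms of elements of $A_O$ lie in $O[y,z]$. Both $y$ and $z$ are
quotients of homogeneous elements of $G$ of value zero. Hence
Lemma~\ref{model} applies, and there is $\mu\in k(X)$ such that $\mu\tau$
is a unit of $\cR_\fQ$.

Choose $\cR'$ so that the generic fiber of $Y$ is
$\Proj K[\tau,y\tau^\alpha,z\tau^\beta]=\PP(1,\alpha,\beta)$. At the
generic point of $Z$ the scheme $Y$ is regular, with parameters $x$ and
$1/\mu$. These define the closure $\bar E$ of $E$ and the divisor $H$,
respectively. Take a resolution $\rho:\tilde Y\to Y$ as in (T4), and make
the base change to the henselization $O^h$ of $O$, with fraction field
$K^h$. We keep the names $\bar E,H,Z$ for proper transforms. The
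subscript $0$ denotes the closed fiber.

\emph{Step 1: a divisor dual to $Z$.}
The curve $Z$ is an irreducible component of $\partial=Y_0\setminus E$.
A general point of $Z$ is a Cartier divisor on $\partial_{\rm red}$. Its
class in $H^2(\partial,\Q_\ell)$ extends to $Y_0$, because
$H^3_c(E,\Q_\ell)=0$. Pull it back to $\tilde Y_0$.

The group $H^2(\tilde Y_0,\Q_\ell)$ is spanned by the classes of the
divisors in $\tilde Y\setminus\A^2_{K^h}$. Indeed, these divisors
generate $\Pic\tilde Y$. The Brauer group of $\tilde Y$ embeds in that of
$\A^2_{K^h}$, which has no $\ell$-torsion by homotopy invariance and
Tsen's theorem. The claim now follows from the Kummer sequence and proper
base change \cite{Mi}.

We obtain a combination $\Theta$ of these divisors such that
$\Theta\cdot Z=1/m$, and $\Theta\cdot\gamma=0$ for every other curve
$\gamma\subset\tilde Y_0$ which $\rho$ contracts or maps into $\partial$.
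These conditions are linear over $\Q$, so we may take rational
coefficients. Adding a multiple of $\dv x$, we make the coefficient of
$\bar E$ zero.

By specialization, $\Theta$ also has degree zero on the contracted curves
of the generic fiber. By (T5) it is supported over $\{\tau=0\}$, and on
the generic fiber it equals $c\rho^*H$ for some $c$. Its degree on the
generic fiber of $H$ is $c/m$, and its degree on the closed fiber of $H$
is $\Theta\cdot Z$. Hence $c=1$. In particular the support of
$\Theta'=\Theta+\dv\mu$ does not contain $Z$.

\emph{Step 2: restriction to $H$.}
If $f$ is a homogeneous rational function of $y,z$ of degree $n$, then
$f^m$ is a rational section of $\mathcal O(n)$ on the projective line
with coordinates $(y^\beta:z^\alpha)$. Put $[f]=\frac1m\dv(f^m)$. We use
this notation both over $O^h$ and over $k$.

Let $H'$ be a regular projective model of $H$ over $O^h$ which dominates
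both $H$ and this projective line. By the choice of $w$, the curve $Z$
maps birationally onto the closed fiber $\PP^1_k$. The other vertical
curves are contracted. The pull-backs of $\Theta'$ and $[\hat\mu]$ to
$H'$ agree on the generic fiber, and they have the same degree on each
vertical curve. By Zariski's lemma their difference is a multiple of the
closed fiber. Neither involves $Z$, so they are equal. Thus on the
normalization $\PP^1_k$ of $Z$ we have
\begin{equation}\label{onZ}
\Theta'|_Z=[\bar\mu],\qquad\text{where }\bar\mu=\hat\mu|_{x=0}.
\end{equation}

\emph{Step 3: restriction to $E$.}
Let $E'$ be a resolution of $\bar E\subset\tilde Y$, and let $\Delta$ be
the pull-back of $\Theta$ to $E'$. It is supported on the curves mapped
into $\partial$, and $Z$ has coefficient $1$. It has degree zero on all
these curves except $Z$. So $\Delta^2=1/m>0$.

Let $0\ne g\in k[E]$ and $n=-\ord_Zg$. Write $\dv g+n\Delta=D_+-D_-$,
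where $D_\pm$ are effective and have no common component. The components
of $D_-$ map into $\partial$ and differ from $Z$. Hence
$D_-\cdot\Delta=0$ and $D_-^2=D_+\cdot D_-\ge0$. The Hodge index theorem
gives $D_-=0$. Put
\[ \ini g=\bar\mu^{\,n}\,(g/\mu^n)|_Z. \]
This is a homogeneous element of $k(y,z)$ of degree $n$. By \eqref{onZ},
\[ [\ini g]=(\dv g+n\Delta)|_Z\ge0. \]
So $(\ini g)^m$ is a polynomial, and therefore $\ini g\in k[y,z]$.

\emph{Step 4: a count of dimensions.}
Let $F_n=\{g\in k[E]\mid\ord_Zg\ge-n\}$. By Step 3, $F_{-1}=0$ and
$F_n/F_{n-1}$ embeds in $k[y,z]_n$. On the other hand, $M_n/M_{n-1}$ is a
submodule of full rank in $O[y,z]_n$. So $M_n$ is free of rank
$\sum_{j\le n}\dim k[y,z]_j$. Restriction to $E$ embeds $M_n/xM_n$ in
$F_n$, since $g/\mu^n$ is regular along $Z$ for $g\in M_n$. All these
embeddings must then be bijective.

The resulting surjection $M_n\to k[y,z]_n$ takes $g$ to its degree $n$
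part modulo $x$. By Nakayama's lemma, $M_n/M_{n-1}=O[y,z]_n$ for all $n$.
Thus $A_O$ is generated over $O$ by two elements with leading forms $y$
and $z$.
\end{proof}

\begin{proof}[Proof of Lemma III]
Suppose that two degenerate fibers have Euler characteristic $1$. We may
assume that they are $E_0$ and $E_1$. Take an action which moves $x$, and
choose weights by Lemma~\ref{weights}. By Lemma~\ref{mason} and symmetry,
some prime of $L[s]$ has a valuation $w$ with $w(x)=1$.

Choose homogeneous coordinates for $w$ as follows. In case (i) use
Lemma~\ref{reduce}. The prime ideal there is homogeneous, and every
irreducible homogeneous polynomial is a variable, so the ideal is zero.
In case (ii) the torus permutes the finitely many prime factors of $x$,
so it fixes $w$. Then $w$ is monomial, and we multiply $y,z$ by powers of
$x$ to get $w(y)=w(z)=0$. In both cases $\mathcal O_w=O[y,z]_{(x)}$.

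By Lemma II, $E_0\simeq C\times\A^1$ with $e(C)=1$. So the normalization
of $C$ is $\A^1$ and maps bijectively onto $C$. Hence
$H^3_c(E_0,\Q_\ell)=H^3_c(\A^2,\Q_\ell)=0$. By Proposition~\ref{crit},
$E_0$ is not degenerate, a contradiction.
\end{proof}

\section{Applications}

\subsection{The proof of the Main Theorem}
By Lemma I and \eqref{euler}, every fiber has Euler characteristic $1$.
If no fiber is degenerate, then $A$ is a polynomial ring over $k[x]$ by
(T2), and $X$ is the hypersurface $xu=y$.

(1) Let $\ML(X)\ne k[x]$ and let $E_0$ be degenerate. By Lemma III no
other fiber is degenerate. By Proposition~\ref{local}, $A_O=B[q/x]$ for a
chart $B=O[y,z]$. The ring $B'=A[1/x]\cap B$ agrees with $A$ over
$\A^1\setminus\{0\}$, and with $k[x,y,z]$ over a neighborhood of $0$. So
it is finitely generated, and $B'=k[x,y',z']$ by (T2). Take
$q'\in k[y',z']$ congruent to $q$ modulo $xB$. Then $A=B'[q'/x]$, since
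this holds locally on $\A^1$. Thus $X$ is the hypersurface $xu=q'$.

Conversely, the hypersurface $xu=q$ is symmetric in $x$ and $u$, so
$\ML(X)\subset k[x]\cap k[u]=k$. The curve $q=0$ is irreducible with
Euler characteristic $1$, so it is a bijective image of $\A^1$.

(2) If (c) holds, no fiber is degenerate by Lemma I, and (b) follows.
Clearly (b) implies (a) and (c). If (a) holds, then $X$ is a hypersurface
$(x-c)u=q$ by (1). A singular point of the curve $q=0$ would give a
singular point of $X$, so this curve is a line. By (T3) $q$ is a
variable, which gives (b). \qed

\subsection{Consequences and an example}

\begin{cor}\label{complex}
Let $X$ be a complex factorial affine threefold with only constant units
and $e(X)>0$. Suppose that an open subset of $X$ has a morphism to a
curve with all fibers isomorphic to $\C^2$. Then $\ML(X)=\C$ if and only
if $X$ is $\C^3$ or a hypersurface $xu=y^a-z^b$ with coprime $a,b\ge2$.
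\end{cor}

\begin{proof}
By \cite{KaZa2}, a family of complex planes is trivial over a dense open
subset of its base, so $(*)$ holds. By \cite{LiZa} and (T3), a plane
curve homeomorphic to $\C$ is $y=0$ or $y^a=z^b$ in suitable coordinates.
\end{proof}

\begin{cor}\label{poly}
Let $f$ be a polynomial on $\A^3_k$ whose generic fiber is the plane over
$k(f)$. Then there are $c\in k$, a plane curve $\{q=0\}\simeq\A^1$, and
an isomorphism $\A^3\simeq\{xu=q(y,z)\}$ under which $f-c=x$. The
following are equivalent: $f$ is a variable; $q$ is a variable; the
$\Gm$-action $(x,u)\mapsto(\lambda x,\lambda^{-1}u)$ is linearizable.
\end{cor}

\begin{proof}
The function of Lemma~\ref{ext} can be taken to be $f$. The first claim
is part (1) of the Main Theorem, the curve being smooth because $\A^3$
is. If $q$ is a variable, the action is linear in suitable coordinates.
If the action is linear, the points whose orbits converge as
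$\lambda\to\infty$ form a linear subspace. This subspace is $\{x=0\}$, so
$f$ is a variable. If $q$ is not a variable, then $E_0$ is degenerate by
Lemma~\ref{moves}, so $f$ is not a variable.
\end{proof}

The next statement is known when $a$ has no simple root
\cite{Gu1,Gu2,GGP}. It now applies also to $x(x-1)u=q(y,z)$, where $q=0$
is a nonrectifiable line.

\begin{cor}
Let $X=\{a(x)u=F(x,y,z)\}$, where $F(c,y,z)=0$ is a reduced curve
isomorphic to $\A^1$ for each root $c$ of $a$. Suppose that $F(c,y,z)$
fails to be a variable for two distinct roots, or for one multiple root.
Then $\ML(X)=k[x]$. In particular $X\not\simeq\A^3$, although
$X\times\A^n\simeq\A^{n+3}$ for some $n$.
\end{cor}

\begin{proof}
All fibers of $x$, including the generic one, are planes. By Asanuma's
theorem \cite[Corollary 3.5]{As}, such a flat family over $\A^1$ is
stably trivial. This gives the last assertion, as well as $(*)$ and
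$e(X)=1$. At a root where $F(c,y,z)$ is not a variable, the coordinates
$y,z$ give a chart. Suppose that $\ML(X)\ne k[x]$. Then such a root is
simple by Proposition~\ref{local}, and there is at most one by
Lemma~\ref{moves} and Lemma III.
\end{proof}

\begin{ex}\label{sharp}
Let $X\subset\A^5$ be given by
\[ xu_1=y^2-z^3,\qquad (x-1)u_2=yz-1. \]
All fibers of $x$ are reduced and irreducible, and $X$ satisfies $(*)$.
We have $e(E_0)=1$ and $e(E_1)=0$, so $e(X)=0$. Two fibers are
degenerate, so $X$ is not isomorphic over $\A^1$ to a hypersurface
$(x-c)u=q$. Over $k(y)$ we can eliminate $z$ and obtain the surface
\[ xu=y^2-(1-u_2)^3/y^3,\qquad u\in u_1+k(y)[x,u_2]. \]
The substitution $u_2\mapsto u_2+ut$ defines an action on it which fixes
$u$ and moves $x$. By Section~\ref{gen}, $\ML(X)=k$.
\end{ex}

\end{document}
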